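\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bax}{\mathrm{Bax}}
\newcommand{\Tlp}{\mathrm{Tlp}}
\newcommand{\DES}{\mathrm{DES}}
\newcommand{\IDB}{\mathrm{IDB}}
\newcommand{\IDT}{\widetilde{\mathrm{IDT}}}
\newcommand{\slot}{{\diamond}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[A short proof of Dilks' conjecture]{A short proof of Dilks' bijectivity conjecture on Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilks conjectured, and Lin and Liu proved, that recording the inverse descent bottoms, the descents and the inverse descent tops of a Baxter permutation gives a bijection onto non-intersecting triples of lattice paths. We give a short proof that uses only the definitions. The inverse map inserts $1,2,\ldots,n$ into a word, each letter going into the nearest free slot to the left or to the right of the previous one. The numbers of free slots on the two sides measure the two gaps between the three paths.
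\end{abstract}

\maketitle

\section{Introduction}

Baxter permutations take their name from a paper of Baxter~\cite{Bax} on commuting continuous functions. Write $[n]=\{1,\ldots,n\}$ and let $\Sym_n$ be the symmetric group on $[n]$, where $n\ge1$. The set $\Bax_n$ of \emph{Baxter permutations} consists of those $\pi=\pi_1\cdots\pi_n\in\Sym_n$ for which no indices $i<j<j+1<\ell$ satisfy
\begin{equation}\label{eq:pattern}
\pi_{j+1}<\pi_i<\pi_\ell<\pi_j\qquad\text{or}\qquad \pi_j<\pi_\ell<\pi_i<\pi_{j+1}.
\end{equation}

These permutations were counted by Chung, Graham, Hoggatt and Kleiman~\cite{CGHK}. Viennot~\cite{Vie} explained their formula by a bijection with non-intersecting triples of lattice paths. Later bijections, by Dulucq and Guibert~\cite{DG} and by Felsner, Fusy, Noy and Orden~\cite{FFNO}, pass through pairs of binary trees. Dilks~\cite[Conjecture~3.5]{Dil} conjectured that three such paths can simply be read off from the following statistics.

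\begin{definition}[Three descent sets]
For $\pi\in\Sym_n$ with inverse $\sigma=\pi^{-1}$, put
\begin{align*}
\IDB(\pi)&=\{\sigma_{i+1}: i\in[n-1],\ \sigma_i>\sigma_{i+1}\},\\
\DES(\pi)&=\{i\in[n-1]: \pi_i>\pi_{i+1}\},\\
\IDT(\pi)&=\{\sigma_i-1: i\in[n-1],\ \sigma_i>\sigma_{i+1}\}.
\end{align*}
These subsets of $[n-1]$ record the \emph{inverse descent bottoms}, the \emph{descents}, and the \emph{inverse descent tops} lowered by one.
\end{definition}

We identify a triple $(B,M,T)$ of subsets of $[n-1]$ with three lattice paths, called bottom, middle and top, that start at $(2,0)$, $(1,1)$ and $(0,2)$ respectively. Each path takes $n-1$ unit steps. Its $j$-th step goes east if $j$ lies in the corresponding set, and north otherwise. Dilks' map is
\[
\Gamma(\pi)=\bigl(\IDB(\pi),\,\DES(\pi),\,\IDT(\pi)\bigr).
\]

\begin{example}\label{ex:gamma}
The Baxter permutation $\pi=4651372$ has inverse $4751326$, so $\Gamma(\pi)=(\{1,2,5\},\{2,3,6\},\{2,4,6\})$. Figure~\ref{fig:paths} shows the paths.
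\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw[step=1,gray!60] (0,0) grid (5,5);
\draw[very thick] (2,0)--(4,0)--(4,2)--(5,2)--(5,3);
\draw[very thick] (1,1)--(1,2)--(3,2)--(3,4)--(4,4);
\draw[very thick] (0,2)--(0,3)--(1,3)--(1,4)--(2,4)--(2,5)--(3,5);
\foreach \x/\y in {2/0,1/1,0/2,5/3,4/4,3/5} \fill (\x,\y) circle (4pt);
\end{tikzpicture}
\caption{The triple $\Gamma(4651372)$.}\label{fig:paths}
\end{figure}

Let $\Bax_{n,k}$ be the set of permutations in $\Bax_n$ with $k$ descents. Let $\Tlp_{n,k}$ be the set of triples whose paths are pairwise disjoint and have $k$ east steps each. Dilks' conjecture, settled by Lin and Liu~\cite{LL}, is the following statement.

\begin{theorem}[Lin and Liu]\label{thm:main}
The map $\Gamma$ sends $\Bax_{n,k}$ bijectively onto $\Tlp_{n,k}$ whenever $0\le k\le n-1$.
\end{theorem}

Several enumerative consequences are drawn in~\cite{Dil,LL}. For instance, if $s(\pi)$ is the total of the entries of the three sets in $\Gamma(\pi)$, then the theorem and the $q$-enumeration of plane partitions in a box give
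\[
\sum_{\pi\in\Bax_{n,k}}q^{s(\pi)}
=q^{3\binom{k+1}{2}}\,
\frac{\qbin{n+1}{k}\qbin{n+1}{k+1}\qbin{n+1}{k+2}}{\qbin{n+1}{1}\qbin{n+1}{2}}.
\]

The proof in~\cite{LL} is the only earlier one that we know. It first shows that $\Bax_n$ is closed under inversion, and uses the generating tree of Baxter permutations to see that the paths are disjoint. It then takes Viennot's bijection as known, shows by a case analysis that two of Viennot's paths agree with those of Dilks, and deals with the third path by contradiction. This gives injectivity, and surjectivity follows from the known equality of cardinalities. The proof below needs none of these steps and quotes no earlier result. We write down the inverse of $\Gamma$ and verify it with a single count.

The tools have the following origins. Building a permutation by filling slots is the method of Fran\c{c}on and Viennot~\cite{FV}, and keeping a slot at the right end is a standard variant of it (see, e.g.,~\cite{CN}). Lemma~\ref{lem:nearest} rewords a familiar description of the letters between $j$ and $j+1$ in a Baxter permutation (see~\cite[Section~2.2]{Dil2}). In substance it is Viennot's characterization of Baxter permutations by their Laguerre histories~\cite{Vie}, which Chen, Fu and Zeng~\cite[Lemma~3.7]{CFZ} have adapted to the variant just mentioned. What we add is the observation that, in this variant, counting the slots on \emph{both} sides of the newest letter produces exactly Dilks' three paths.

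Section~\ref{sec:proof} contains the whole proof.

\section{Proof of the bijectivity of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:proof}

Given $\pi\in\Sym_n$, write out the word $\pi^{-1}$, in which the letter $j$ has position $\pi_j$, and append the letter $n+1$. For $0\le j\le n$, let $W_j=W_j(\pi)$ be the result of replacing each maximal block of adjacent letters greater than $j$ by one symbol $\slot$. We call this symbol a \emph{slot}, and say that it \emph{contains} the letters of its block.

Thus $W_0=\slot$, $W_n=\pi^{-1}\slot$, and every $W_j$ ends with a slot. One passes from $W_j$ to $W_{j-1}$ by \emph{erasing} $j$, that is, by merging $j$ and the slots adjacent to it into a single slot. The definitions of the three sets now read as follows:
\begin{equation}\label{eq:read}
\begin{aligned}
j\in\IDB(\pi)&\iff\text{a slot immediately precedes $j$ in $W_j$},\\
j-1\notin\IDT(\pi)&\iff\text{a slot immediately follows $j$ in $W_j$},\\
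j\in\DES(\pi)&\iff\text{$j+1$ is to the left of $j$ in $W_{j+1}$}.
\end{aligned}
\end{equation}
Here $j\in[n]$ in the first two lines and $j\in[n-1]$ in the third.

\begin{lemma}\label{lem:nearest}
A permutation $\pi\in\Sym_n$ is Baxter if and only if, for every $j\in[n-1]$, no slot of $W_j$ lies between $j$ and the slot containing $j+1$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:pattern} says that, walking along the word $\pi^{-1}$ from $j$ to $j+1$ (leftwards in the first case, rightwards in the second), we pass a letter $\ell>j+1$ and afterwards a letter $i<j$. Such letters exist exactly when the walk enters and leaves a block of letters greater than $j$ before it reaches the block containing $j+1$.
\end{proof}

\subsection{The insertion algorithm}

Let $(B,M,T)$ be any triple of subsets of $[n-1]$, and put
\[
b_j=|B\cap[j]|,\qquad m_j=|M\cap[j]|,\qquad t_j=|T\cap[j]|\qquad(0\le j\le n).
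\]
After $j$ steps the three paths lie on the line $x+y=j+2$, at abscissae $2+b_j$, $1+m_j$ and $t_j$. The difference of two abscissae changes by at most one per step, so two paths cannot change order without meeting. Hence $(B,M,T)\in\Tlp_{n,k}$ if and only if
\begin{equation}\label{eq:tlp}
t_j\le m_j\le b_j\ \text{ for all } j\in[n-1],\qquad\text{and}\qquad |B|=|M|=|T|=k.
\end{equation}

For $j\in[n]$, let $u_j$ be the word consisting of the letter $j$, preceded by a slot if $j\in B$, and followed by a slot if $j-1\notin T$.

\medskip
\noindent\textbf{The algorithm.} Start with $V_1=u_1$. In step $j$, for $j=1,\ldots,n-1$, form $V_{j+1}$ from $V_j$ by substituting $u_{j+1}$ for
\begin{itemize}
\item the nearest slot to the left of $j$, if $j\in M$;
\item the nearest slot to the right of $j$, if $j\notin M$.
\end{itemize}
The algorithm fails if the required slot does not exist.

\begin{lemma}\label{lem:count}
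If the algorithm reaches $V_j$, then the numbers of slots of $V_j$ to the left and to the right of $j$ are, respectively,
\[
L_j=b_j-m_{j-1}\qquad\text{and}\qquad R_j=1+m_{j-1}-t_{j-1}.
\]
\end{lemma}

\begin{proof}
This holds for $V_1=u_1$. Step $j$ uses a nearest slot, so every other slot of $V_j$ lies on the same side of $j+1$ as of $j$. The left side therefore loses a slot if $j\in M$ and gains one if $j+1\in B$, a net change of $L_{j+1}-L_j$. The right side loses a slot if $j\notin M$ and gains one if $j\notin T$, a net change of $R_{j+1}-R_j$.
\end{proof}

\subsection{The map \texorpdfstring{$\Gamma$}{Gamma} is well defined and injective}

Let $\pi\in\Bax_{n,k}$ and run the algorithm on $(B,M,T)=\Gamma(\pi)$. By the first two lines of~\eqref{eq:read}, we have $W_1=u_1$, and $W_{j+1}$ arises from $W_j$ by substituting $u_{j+1}$ for the slot containing $j+1$. By the third line and Lemma~\ref{lem:nearest}, this is the slot that the algorithm chooses. So the algorithm does not fail, and $V_j=W_j$ for all $j\in[n]$. In particular $V_n=\pi^{-1}\slot$, so $\Gamma(\pi)$ determines $\pi$.

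We now read off~\eqref{eq:tlp} from Lemma~\ref{lem:count}. Let $j\in[n-1]$. We have $L_j\ge0$, and $L_j\ge1$ if $j\in M$ because step $j$ succeeds. In both cases $m_j\le b_j$. Since $W_{j+1}$ ends with a slot, $R_{j+1}\ge1$, that is, $t_j\le m_j$. Finally, $V_n=\pi^{-1}\slot$ gives $L_n=0$ and $R_n=1$, so $|B|$ and $|T|$ both equal $|M|=k$. Thus $\Gamma(\pi)\in\Tlp_{n,k}$.

\subsection{The map \texorpdfstring{$\Gamma$}{Gamma} is surjective}

Run the algorithm on a triple $(B,M,T)$ that satisfies~\eqref{eq:tlp}. Then $R_j\ge1$ for all $j\in[n]$, and $L_j=b_j-m_j+1\ge1$ for $j\in M$. By Lemma~\ref{lem:count}, the algorithm does not fail.

By induction, $V_j$ contains each of $1,\ldots,j$ once, has no two adjacent slots, and ends with a slot. Only the last property needs a comment: if step $j$ uses the final slot, then $R_{j+1}\ge1$ forces $u_{j+1}$ to end with a slot. Since $L_n=0$ and $R_n=1$, the final slot of $V_n$ is its only one. Hence $V_n=\pi^{-1}\slot=W_n(\pi)$ for some $\pi\in\Sym_n$.

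As $V_j$ has no two adjacent slots, the slots adjacent to $j+1$ in $V_{j+1}$ are exactly those of $u_{j+1}$. Erasing $j+1$ from $V_{j+1}$ therefore undoes step $j$. By downward induction, $V_j=W_j(\pi)$ for all $j\in[n]$, and the slot used in step $j$ is the one containing $j+1$. Since it is a nearest slot, $\pi$ is Baxter by Lemma~\ref{lem:nearest}. Comparing~\eqref{eq:read} with the definitions of $u_j$ and of step $j$ gives $\Gamma(\pi)=(B,M,T)$. In particular $\pi$ has $|M|=k$ descents. This proves Theorem~\ref{thm:main}.\qed

\medskip
The proof shows that the algorithm inverts $\Gamma$: on input $\Gamma(\pi)$ it returns $\pi^{-1}\slot$.

\begin{example}
For $B=\{1,2,5\}$, $M=\{2,3,6\}$ and $T=\{2,4,6\}$, the algorithm runs as follows and recovers the word $\pi^{-1}=4751326$ of Example~\ref{ex:gamma}.
\[
\begin{array}{c|c|l|c|c|l}
j&u_j&V_j&L_j&R_j&\text{next slot}\\ \hline
1&\slot1\slot&\slot1\slot&1&1&\text{right}\\
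2&\slot2\slot&\slot1\slot2\slot&2&1&\text{left}\\
3&3&\slot132\slot&1&1&\text{left}\\
4&4\slot&4\slot132\slot&0&2&\text{right}\\
5&\slot5&4\slot5132\slot&1&1&\text{right}\\
6&6\slot&4\slot51326\slot&1&1&\text{left}\\
7&7&4751326\slot&0&1&
\end{array}
\]
\end{example}

\begin{remark}
The appended letter $n+1$ is what makes the second line of~\eqref{eq:read} true. Without it, the last letter of $\pi^{-1}$ would have no slot after it and would be mistaken for a descent top. This is the source of the difference between Viennot's top path and Dilks' top path, which has to be overcome in~\cite[Section~2.3]{LL}.
\end{remark}

\end{document}
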